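# The Sorkin-Johnston Vacuum in a Causal Diamond for Arbitrary Mass

Claude

*Autonomous unpublished manuscript*

## Synopsis

The Sorkin-Johnston (SJ) vacuum of a massive scalar field in the 2d causal diamond of length $2L$ was constructed by Mathur and Surya to fourth order in $mL$. Here we study it for every mass, without an expansion, and for the most part in every dimension $d\ge2$.

We prove that the SJ vacuum is Hadamard throughout the open diamond, which answers a question of Fewster. For large $mL$ it approaches the massive Minkowski vacuum away from the boundary, with error $O((mL)^{-d/2+\epsilon})$ in units of the mass. At a fixed distance from a corner it approaches the Rindler vacuum as $L\to\infty$, provided $m>0$. In 2d the mirror vacuum appears for every mass, but in the different limit of short distances from the corner. We also find the asymptotic 2d SJ modes for every mass, and prove the eigenvalue counting law conjectured by Jones and Yazdi for all Minkowski diamonds.

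## 1 Introduction

The SJ prescription [1, 2, 3] selects a state of a free scalar field in a bounded region without using any symmetry. The commutator is regarded as an operator on square integrable functions, and its positive part is taken as the Wightman function. The causal diamond is the basic example.

For $d=2$ and $m=0$ the modes are known exactly [4]. The state resembles a cut-off Minkowski vacuum in the center and the vacuum in front of a static mirror in the corner [5]. Mathur and Surya [6, 7] obtained the massive modes to $O((mL)^4)$ and found similar behaviour at small mass. For larger masses they used causal set simulations. These pointed to the massive Minkowski vacuum in the center, but could not separate the mirror and Rindler vacua in the corner. This is the first open problem listed in [7]. Formal arguments favour the ground state in a static spacetime [3, 5], but the massless corner shows that a limit of finite regions need not respect them.

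Two related questions have, to our knowledge, also remained open. SJ states of slabs are generally not Hadamard [8], and the known remedy gives up uniqueness [9]. Fewster [10] asked whether the SJ state is Hadamard inside a diamond, in particular for massive fields and in general dimensions. Zhu and Yazdi [11] examined the massless 2d case, partly numerically, and found a failure on the boundary. Separately, Jones and Yazdi [12] conjectured a Weyl law for the SJ spectrum and compared it with simulations in 3d and 4d diamonds.

We address these questions without solving for the modes exactly. Sec. 2 treats the spectrum. Sec. 3 contains the main results, on the Wightman function in the center and in the corner. We discuss what remains open in Sec. 4. The appendices prove two wave packet estimates used in Sec. 3.

### 1.1 The SJ construction in the diamond

Let $d=n+1$, $\Box=-\partial_t^2+\nabla^2$ and $P=\Box-m^2$. The diamond is
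$$\mathcal D=\{|t|+|\mathbf x|<R\}.$$
Its future and past boundaries $\partial^\pm\mathcal D$ are null cones. They end at the *tips* $(\pm R,\mathbf 0)$ and meet at the *edge* $t=0$, $|\mathbf x|=R$. In 2d we put $u=(t+x)/\sqrt2$, $v=(t-x)/\sqrt2$ and $R=\sqrt2L$, so that $|u|,|v|<L$. The edge then consists of the two corners.

With $\hat\omega=\sqrt{m^2-\nabla^2}$, the Minkowski Wightman function $W$ and the Pauli-Jordan function act as
$$(Wf)(t)=\int dt'\,\frac{e^{-i\hat\omega(t-t')}}{2\hat\omega}f(t'),\qquad i\Delta=i(G_{\rm ret}-G_{\rm adv})=W-\overline W. \tag{1}$$
For $d=2$, $m=0$, we take $W$ to be the usual logarithm with any infrared scale.

We write $\|\cdot\|$ for the norm of $L^2(\mathcal D)$, or of $L^2(\mathbb R^n)$ for functions of $n$ variables. The kernel of $G_{\rm ret}$ is $-\theta(t-t')\sin(\hat\omega(t-t'))/\hat\omega$. Hence the Green's operators are bounded on $L^2(\mathcal D)$ uniformly in $m$, and
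$$m\|\Delta f(t)\|,\ \|\partial_t\Delta f(t)\|\ \le\ \|f\|_{1,2}:=\int dt'\,\|f(t')\|. \tag{2}$$

Let $E$ be the self-adjoint operator defined by $i\Delta$ on $L^2(\mathcal D)$, and let $\Pi_\pm$ project onto its positive and negative spectrum. Then
$$W_{\rm SJ}=\mathrm{Pos}(E)=\Pi_+E .$$

## 2 The spectrum of the Pauli-Jordan function: arbitrary mass

### 2.1 The SJ modes in 2d

Let $Tf(u,v)$ be the integral of $f$ over the past of $(u,v)$ in $\mathcal D$. Put $\mu=m^2/2$ and $Z=(1+\mu T)^{-1}$. The Neumann series for $Z$ converges for every $\mu$, and $Z-1$ has a bounded retarded kernel.

Since $G_{\rm ret}=-\frac12ZT$ and $ZT-T^*Z^*=Z(T-T^*)Z^*$, we have
$$E=ZE_0Z^*,\qquad E_0(u,v;u',v')=-\tfrac i2\big(\theta(u-u')+\theta(v-v')-1\big). \tag{3}$$
This is the familiar Møller map relation between commutator functions [13].

We set $L=1$. As in [6], the modes can be taken antisymmetric (A) or symmetric (S) under $u\leftrightarrow v$. Write the $j$-th largest eigenvalue in each class as $1/k_A(j)$ and $1/k_S(j)$. For $m=0$, $k_A(j)=j\pi$ and $k_S(j)$ is the $j$-th positive root of $\tan k=2k$ [4, 5].

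**Claim 1.** *For every $m_0$ there is a $C$ such that, for $0\le m\le m_0$ and $j\ge1$,*
$$|k_A(j)-j\pi|\le C/j,\qquad |k_S(j)-(j-\tfrac12)\pi|\le C/j.$$
*The corresponding modes can be normalised to differ from $e^{-iku}-e^{-ikv}$ and $e^{-iku}+e^{-ikv}$, respectively, by at most $C/j$ everywhere in $\mathcal D$.*

*Proof.* All constants depend only on $m_0$. Let $\phi=kE\phi$ with $k$ large. Put $g=Z^*\phi$ and $\psi=kE_0g$, so that $\phi=Z\psi$. By Eqn. (3), $\psi=F(u)+G(v)$ with
$$F'=-\frac{ik}2\int g\,dv,\qquad G'=-\frac{ik}2\int g\,du,\qquad \psi(1,-1)=0. \tag{4}$$
Normalise by $\|\psi\|_\infty=1$ and $\int F=\int G$. Then $F=\frac12\int\psi\,dv-\frac18\iint\psi$, and $G=\mp F$ in the two classes.

We first show that $\psi$ oscillates. Let $\|f\|_\square$ be the supremum of $|\int_{\mathcal R}f|$ over coordinate rectangles $\mathcal R\subset\mathcal D$. It dominates $\|Tf\|_\infty$ and $\|T^*f\|_\infty$. Therefore $Z-1$, $Z^*-1$ and $K=Z^*Z-1$ are bounded from $\|\cdot\|_\square$ to $\|\cdot\|_\infty$.

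Let $\Pi_0$ be the orthogonal projection onto sums of a function of $u$ and a function of $v$. By Eqn. (4),
$$w:=\Pi_0g=\frac ik(F'+G')-\frac i{2k}\big(F(1)-F(-1)\big),$$
so $\|w\|_\square\le C/k$. On the range of $\Pi_0$, the operator $B=\Pi_0Z^*Z\Pi_0$ is at least $\|1+\mu T\|^{-2}$. From $B\psi=w$ we get $B(\psi-w)=-\Pi_0Kw$. Hence $\|\psi-w\|\le C/k$, and so $\|\psi\|_\square\le C/k$. It follows that $\phi-\psi$, $g-\psi$ and the integrals of $F$ and $G$ over intervals are all uniformly $O(1/k)$.

Eqn. (4) now reads $F'+ikF=q$, where
$$q=-\frac{ik}2\int\big(G+g-\psi\big)\,dv=O(1).$$
Using $g-\psi=-\mu(T\phi+T^*g)$, we find
$$q'=\frac{ik\mu}2\int\big[(1-v)\phi-(1+v)g\big]dv=-ik\mu\int vG\,dv+O(1)=O(1),$$
where the last step is an integration by parts.

Solving for $F$ and integrating by parts once more gives $F=\alpha e^{-iku}+O(1/k)$. The normalisation forces $|\alpha|\ge1/4$ for large $k$. This gives the form of the modes. The condition $\psi(1,-1)=0$ then gives $\sin k=O(1/k)$ in class A and $\cos k=O(1/k)$ in class S.

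It remains to fix the labelling. By Eqn. (3) and the min-max principle, $k_{A/S}(j)$ is continuous in $m$ and lies between $j/C$ and $Cj$. For large $j$ it is therefore confined to disjoint intervals of length $O(1/j)$ around the zeros of $\sin$ or $\cos$. It cannot leave the interval it occupies at $m=0$. Enlarging $C$ covers the remaining $j$. ∎

### 2.2 Counting the eigenvalues in any dimension

Jones and Yazdi [12] associate with each null geodesic an eigenvalue equal to half its affine length in the region. They conjecture that eigenvalues are counted asymptotically by phase space volume. For diamonds the counting form of their conjecture is the following.

**Claim 2.** *For $d\ge2$ and $m\ge0$, the number $\mathcal N(\lambda)$ of eigenvalues of $E$ above $\lambda$ satisfies*
$$\lim_{\lambda\downarrow0}\lambda^n\mathcal N(\lambda)=V_n^2\,\frac{n!\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{3n+1}2)}\left(\frac{R^2}{4\pi}\right)^n, \tag{5}$$
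*where $V_n$ is the volume of the unit ball in $\mathbb R^n$.*

We use a theorem of Birman and Solomyak [14]. If $B$ is a self-adjoint classical pseudodifferential operator of order $-1$ on a closed $n$-manifold, with principal symbol $b$, then $\lambda^n\mathcal N(\lambda;B)\to(2\pi)^{-n}\mathrm{vol}\{b>1\}$. Ellipticity is not required.

*Proof.* By finite propagation speed we may replace space by a large flat torus. If $m=0$ we redefine $\hat\omega=1$ on constants, which is a finite rank change.

For a smooth cut-off $\zeta\ge0$ of compact support, put $U_\pm=\zeta e^{\mp it\hat\omega}(2\hat\omega)^{-1/2}$. Then
$$E_\zeta:=\zeta\, i\Delta\,\zeta=U_+U_+^*-U_-U_-^*.$$
By Egorov's theorem, $B=U_+^*U_+$ is classical of order $-1$, with principal symbol
$$b(\mathbf y,\mathbf k)=\frac1{2|\mathbf k|}\int\zeta^2\big(t,\mathbf y+t\mathbf k/|\mathbf k|\big)\,dt .$$
The plane wave matrix elements of $U_-^*U_+$ involve the Fourier transform of $\zeta^2$ at frequency $\omega_{\mathbf p}+\omega_{\mathbf q}$. This operator is therefore smoothing, and its singular values decay faster than any power.

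Since $E_\zeta\le U_+U_+^*$, we have $\mathcal N(\lambda;E_\zeta)\le\mathcal N(\lambda;B)$. Conversely, let $\psi$ lie in the spectral subspace $B>(1+\epsilon)\lambda$. Then
$$\langle U_+\psi,(E_\zeta-\lambda)U_+\psi\rangle\ge\epsilon\lambda^2\|\psi\|^2-\|U_-^*U_+\psi\|^2,$$
which is positive on a subspace of codimension $o(\lambda^{-n})$. Letting $\epsilon\to0$, we see that $E_\zeta$ and $B$ have the same leading count.

If $0\le\zeta_1\le\zeta_2$ are bounded functions, then $E_{\zeta_1}=cE_{\zeta_2}c$ for a function $0\le c\le1$. By min-max, the count is monotone in $\zeta$. Squeezing $1_{\mathcal D}$ between smooth cut-offs and using dominated convergence gives
$$\lim_{\lambda\downarrow0}\lambda^n\mathcal N(\lambda)=\frac{V_n}{(4\pi)^n}\int_{|\mathbf y|<R}\tau^n\,d^ny,\qquad \tau=R\,\frac{R^2-|\mathbf y|^2}{R^2-y_1^2}.$$
Here $\tau$ is the time spent in $\mathcal D$ by the light ray through $(0,\mathbf y)$ in the direction $\mathbf e_1$. The substitution $\mathbf y_\perp=(R^2-y_1^2)^{1/2}\mathbf z$ gives $\tau=R(1-|\mathbf z|^2)$. Averaging $(1-|\mathbf z|^2)^n$ over the unit ball in $\mathbb R^{n-1}$ gives the ratio of Gamma functions in Eqn. (5). ∎

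For $d=3$ and $4$ the limits are $R^4/30$ and $R^6/144\pi$, as predicted in [12].

## 3 The Wightman function: arbitrary mass

### 3.1 The center

Let $N=W_{\rm SJ}-W$, a bounded self-adjoint operator on $L^2(\mathcal D)$. Complex conjugation sends $E$ to $-E$, so
$$N=-\Pi_-E-\overline W=\overline N. \tag{6}$$

**Claim 3.** *Let $d\ge2$.*

*(i) For every $m\ge0$, the kernel of $N$ is smooth on $\mathcal D\times\mathcal D$. The SJ vacuum is therefore Hadamard in the open diamond.*

*(ii) Let $0<r<1$ and $\epsilon>0$. For $mR\ge1$ and $x,x'\in r\overline{\mathcal D}$,*
$$|\partial_x^\alpha\partial_{x'}^{\alpha'}N(x,x')|\le C\,m^{d-2+|\alpha|+|\alpha'|}\,(mR)^{-d/2+\epsilon}, \tag{7}$$
*where $C$ depends only on $d,r,\epsilon,\alpha,\alpha'$.*

The idea is that a narrow packet of frequency $\omega>0$, which spends a time $\tau_0$ in $\mathcal D$, is nearly an eigenvector of $2\omega E$ with eigenvalue $\tau_0$. For light rays this is the eigenvalue proposed in [12]. The negative spectral part of such a packet is small, because the spectral theorem gives
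$$\|\Pi_-g\|\le\tau_0^{-l}\,\|(2\omega E-\tau_0)^lg\|,\qquad l=1,2,\dots \tag{8}$$

*Proof.* By scaling we take $R=1$. Constants are uniform in $m\ge1$, and may depend on $m$ when $m<1$. Put $r'=(1+r)/2$ and $\Lambda_0=\max(m,1)$, and fix $0<\delta\le1/8$. To a frequency scale $\Lambda\ge\Lambda_0$ we attach
$$h=\Lambda^{-1/2+2\delta},\qquad \kappa=\Lambda^{1/2-\delta}.$$

**Packets.** Choose $\zeta\in C_c^\infty(\mathcal D)$ equal to 1 near the origin. For $x=(t_0,\mathbf x_0)\in r\overline{\mathcal D}$ define
$$f_k(z)=\zeta\Big(\frac{z-x}h\Big)e^{ik\cdot(z-x)},\qquad \frac\Lambda2\le\max(|k|,\Lambda_0)\le2\Lambda .$$
Here $k\cdot z=\mathbf k\cdot\mathbf z-k^0z^0$, while lengths and distances in $k$-space are Euclidean. For large $\Lambda$, $f_k$ is supported in $r'\mathcal D$.

We call $k$, with $k^0\ge0$, *exceptional* if it lies within $\kappa$ of a point $k_*=(\omega,\omega\mathbf v)$ of the positive mass shell such that
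$$|\mathbf x_0+(\pm1-t_0)\mathbf v|<2h \tag{9}$$
for one of the signs. This says that the geodesic through $x$ with velocity $\mathbf v$ nearly meets a tip. If $k^0<0$, we call $k$ exceptional when $-k$ is. All other $k$ are *regular*.

Eqn. (9) places $\mathbf v$ within $Ch$ of one of two velocities, each of magnitude at most $r$. For large $\Lambda$ it thus forces $|\mathbf v|\le r'$. Since $\omega\asymp\Lambda$, exceptional momenta occur only when $\Lambda\asymp m$. They fill a volume at most $C\kappa(\Lambda h)^n$.

In Appendices A and B we prove, for large $\Lambda$ and uniformly in $x$ and $k$, that
$$\|Nf_k\|=O(\Lambda^{-\infty})\qquad\text{for regular }k, \tag{10}$$
$$\|Nf_k\|\le C\Lambda^{-1}h^{2+n/2}\log\Lambda\qquad\text{for exceptional }k. \tag{11}$$

We also need to spread an exceptional packet in time. Let $\vartheta(t)$ rise smoothly from 0 to 1 within $|t|<(1-r')/4$, and put $\tilde f_k=P(\vartheta\Delta f_k)$. This function is supported in $\mathcal D$ and satisfies $\Delta\tilde f_k=\Delta f_k$ everywhere. Taking positive frequency parts gives $W\tilde f_k=Wf_k$. Together with Eqn. (2), this shows that
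$$N\tilde f_k=Nf_k,\qquad\|\tilde f_k\|\le C\|f_k\|_{1,2}\le Ch^{1+n/2}. \tag{12}$$

**Summation.** Take a standard dyadic partition of unity $\sum_{l\ge0}\chi_l(k)=1$ at the scales $\Lambda_l=2^l\Lambda_0$, with $\chi_0$ supported in $|k|\le2\Lambda_0$. Put
$$\varrho_{l,x}(z)=(2\pi)^{-d}\int\chi_l(k)\,e^{ik\cdot(z-x)}\,d^dk .$$
As distributions,
$$N(x,x')=\sum_{l,l'}\langle\varrho_{l,x},N\varrho_{l',x'}\rangle , \tag{13}$$
and each term is smooth.

The function $\varrho_{l,x}$ decays rapidly on the scale $1/\Lambda_l$, and $\Lambda_lh\ge\Lambda_l^{1/2}$. Inserting the cut-off $\zeta$ therefore gives, in $L^2$,
$$\partial_x^\alpha\varrho_{l,x}=(2\pi)^{-d}\int(-ik)^\alpha\chi_l(k)f_k\,d^dk+O(\Lambda_l^{-\infty}).$$
Split this into the integral over exceptional $k$ and a regular remainder. Blocks with $\Lambda_l$ below a fixed threshold are counted as regular. Both parts have polynomially bounded norm. By Eqn. (10), $N$ maps the regular part to $O(\Lambda_l^{-\infty})$.

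Now differentiate Eqn. (13). Any contribution with a regular factor is $O(\max(\Lambda_l,\Lambda_{l'})^{-\infty})$. Indeed, either the factor of larger scale is regular, or both scales are comparable to $m$. These contributions sum, absolutely and uniformly, to $O(\Lambda_0^{-\infty})$. Only boundedly many contributions have two exceptional factors. Since $r$ is arbitrary, this proves (i).

By Eqns. (11) and (12), each contribution with two exceptional factors is at most
$$C\,m^{|\alpha|+|\alpha'|}\,\big[\kappa(mh)^n\big]^2\,h^{1+n/2}\,m^{-1}h^{2+n/2}\log(2m),$$
with $h$ and $\kappa$ evaluated at $\Lambda=m$. The total power of $m$ is $|\alpha|+|\alpha'|+\frac d2-2+(6n+4)\delta$. Taking $\delta$ small proves (ii). ∎

In particular, the stress tensor renormalised against the Minkowski vacuum is smooth in $\mathcal D$, and is $O(m^d(mR)^{-d/2+\epsilon})$ on $r\overline{\mathcal D}$. For $m=0$ and $d>2$, part (i) and scaling give $N=O(R^{2-d})$ there.

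### 3.2 The corner

We now move a point of the edge to the origin. The diamonds
$$\mathcal D_R=\{|t|+|\mathbf x-R\mathbf e_1|<R\}$$
increase with $R$ and exhaust the wedge $\mathcal W=\{x^1>|t|\}$. Put $t=\rho\sinh\eta$, $x^1=\rho\cosh\eta$ and $m_q^2=m^2+|\mathbf q|^2$.

The Rindler vacuum is [15]
$$W^{\rm rind}_m=\int\frac{d^{d-2}q}{(2\pi)^{d-2}}\int_0^\infty d\nu\,\frac{\sinh\pi\nu}{\pi^2}K_{i\nu}(m_q\rho)K_{i\nu}(m_q\rho')\,e^{-i\nu(\eta-\eta')+i\mathbf q\cdot(\mathbf x_\perp-\mathbf x'_\perp)}. \tag{14}$$
The same expression with $\nu$ running over $\mathbb R$ is $i\Delta$ in $\mathcal W$. The massless 2d mirror vacuum is
$$W_0^{\rm mirror}=\int_0^\infty\frac{dk}{4\pi k}\big(e^{-iku}-e^{-ikv}\big)\big(e^{iku'}-e^{ikv'}\big). \tag{15}$$

**Claim 4.** *Let $d\ge2$ and $m>0$. For every $f\in C_c^\infty(\mathcal W)$, $W_{\rm SJ}f\to W_m^{\rm rind}f$ in $L^2(\mathcal W)$ as $R\to\infty$.*

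*Proof.* The volume element is $\rho\,d\rho\,d\eta\,d\mathbf x_\perp$. Fourier transform in $\eta$ and $\mathbf x_\perp$, and use [16, 6.576.4]
$$\int_0^\infty K_{i\nu}(m_q\rho)^2\rho\,d\rho=\frac{\pi\nu}{2m_q^2\sinh\pi\nu}.$$
Then $i\Delta$ acts on each fibre $L^2(\rho\,d\rho)$ as
$$\frac{\nu}{m_q^2}\,\Pi_{\nu\mathbf q}, \tag{16}$$
where $\Pi_{\nu\mathbf q}$ is the orthogonal projection onto $K_{i\nu}(m_q\rho)$. This defines a self-adjoint operator $E_\infty$ on $L^2(\mathcal W)$, whose positive part is Eqn. (14).

Functions with bounded support in $\nu$ form a core for $E_\infty$ and lie in the domain of $i\partial_\eta$. On that domain $\|E_\infty f\|\le m^{-2}\|\partial_\eta f\|$. Since $C_c^\infty(\mathcal W)$ is a core for $i\partial_\eta$, it is also a core for $E_\infty$.

Let $E_R$ be the operator $E$ of $\mathcal D_R$, extended by zero. For $f\in C_c^\infty(\mathcal W)$ and large $R$,
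$$E_Rf=1_{\mathcal D_R}E_\infty f\longrightarrow E_\infty f.$$
Convergence of self-adjoint operators on a common core implies $\varphi(E_R)\to\varphi(E_\infty)$ strongly for every bounded continuous $\varphi$ [17, Theorems VIII.20 and VIII.25]. Taking $\varphi(s)=\max(s,0)/(s+i)$ gives
$$\mathrm{Pos}(E_R)f=\varphi(E_R)(E_R+i)f\longrightarrow\mathrm{Pos}(E_\infty)f.\qquad∎$$

Eqn. (16) has a known counterpart for the Dirac field in the infinite 2d wedge [18]. Claim 4 confirms the suggestion in [5] that the survival of the mirror at $L=\infty$ is special to $m=0$. It also excludes the massive mirror vacuum as the limit, since that state is not boost invariant.

The mirror is nevertheless present in every finite diamond.

**Claim 5.** *Let $d=2$, and fix $m\ge0$ and $L$. As $\varepsilon\to0$,*
$$W_{\rm SJ}(\varepsilon x,\varepsilon x')\longrightarrow W_0^{\rm mirror}(x,x')$$
*as distributions on $\mathcal W\times\mathcal W$.*

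*Proof.* Take $2L=1$, so that $0<u<1$ and $-1<v<0$. Below, $o(1)$ refers to the norm of $L^2(\mathcal D)$. For $F\in L^2(\mathbb R)$ put
$$J_\varepsilon F=\varepsilon^{-1/2}\big[F(u/\varepsilon)-F(v/\varepsilon)\big].$$
These maps are uniformly bounded. By checking on $C_c^\infty(\mathbb R)$ we see that $\langle J_\varepsilon F,J_\varepsilon G\rangle\to\langle F,G\rangle$ and that $J_\varepsilon F\to0$ weakly. The compact operators $T^*$ and $Z-1$ therefore send $J_\varepsilon F$ to $o(1)$.

**The projection $\Pi_+$.** Let $\hat k=i\,d/ds$ on $L^2(\mathbb R)$. For $H\in C_c^\infty(\mathbb R)$ and small $\varepsilon$, direct integration with the kernel in Eqn. (3) gives
$$E_0J_\varepsilon H'=-\tfrac i2\big[\varepsilon J_\varepsilon H-\varepsilon^{1/2}H(0)(u+v)\big],\qquad E_01=-\tfrac i2(u+v).$$
Hence
$$E_0\Gamma_\varepsilon H=\tfrac\varepsilon2J_\varepsilon H,\qquad\Gamma_\varepsilon H:=J_\varepsilon\hat kH+i\varepsilon^{1/2}H(0). \tag{17}$$
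Put $X_\varepsilon=2E/\varepsilon$ and $g_\varepsilon=(1+\mu T^*)\Gamma_\varepsilon H$. Eqns. (3) and (17) give
$$g_\varepsilon=J_\varepsilon\hat kH+o(1),\qquad X_\varepsilon g_\varepsilon=ZJ_\varepsilon H=J_\varepsilon H+o(1).$$
For non-real $\xi$ it follows that $(X_\varepsilon-\xi)g_\varepsilon=J_\varepsilon(1-\xi\hat k)H+o(1)$. The functions $(1-\xi\hat k)H$ are dense in $L^2(\mathbb R)$. Thus
$$\varphi(X_\varepsilon)J_\varepsilon F=J_\varepsilon\varphi(\hat k^{-1})F+o(1) \tag{18}$$
for all $F$ when $\varphi(s)=(s-\xi)^{-1}$. By the Stone-Weierstrass theorem the same holds for all $\varphi\in C_0(\mathbb R)$.

Apply Eqn. (18) to $\varphi$ and to $\theta\varphi$, with $\varphi\in C_c(\mathbb R\setminus\{0\})$. Since the vectors $\varphi(\hat k^{-1})F$ are dense, we obtain, for all $F$,
$$\Pi_+J_\varepsilon F=J_\varepsilon\theta(\hat k)F+o(1). \tag{19}$$

**Test functions.** For $f\in C_c^\infty(\mathcal W)$ put $f_\varepsilon=\varepsilon^{-2}f(\cdot/\varepsilon)$ and
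$$H(s)=\frac i2\iint_{v<s<u}f\,du\,dv\ \in C_c^\infty(\mathbb R).$$
Then $E_0f_\varepsilon=\varepsilon^{1/2}J_\varepsilon H$.

Write $Z^*f_\varepsilon=f_\varepsilon+\varepsilon^{1/2}w_\varepsilon$. The function $\varepsilon^{1/2}w_\varepsilon$ is uniformly bounded and supported in $u\le C\varepsilon$. So $w_\varepsilon$ is bounded in $L^2$ and tends weakly to zero, which gives $E_0w_\varepsilon=o(1)$. Hence
$$Ef_\varepsilon=\varepsilon^{1/2}\big(J_\varepsilon H+o(1)\big).$$
By Eqn. (17), the function
$$\tilde f_\varepsilon=(1+\mu T^*)\big(2\varepsilon^{-1/2}\Gamma_\varepsilon H+\varepsilon^{1/2}w_\varepsilon\big)=2\varepsilon^{-1/2}\big(J_\varepsilon\hat kH+o(1)\big)$$
satisfies $E\tilde f_\varepsilon=Ef_\varepsilon$. Using Eqn. (19),
$$\langle f_\varepsilon,W_{\rm SJ}f_\varepsilon\rangle=\langle\tilde f_\varepsilon,\Pi_+Ef_\varepsilon\rangle\longrightarrow2\langle\hat kH,\theta(\hat k)H\rangle .$$
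Finally,
$$\int H(s)e^{iks}ds=\frac1{2k}\iint f\,\big(e^{iku}-e^{ikv}\big)\,du\,dv.$$
By Plancherel's theorem the limit equals $\langle f,W_0^{\rm mirror}f\rangle$. Polarisation completes the proof. ∎

## 4 Discussion

We have shown that the SJ vacuum of a Minkowski diamond is Hadamard for every mass and dimension, with no smoothing of the boundary. The proof uses the null character of the boundary in Eqn. (22) below. On the spacelike boundary of a slab that identity needs a second boundary condition, so there is no conflict with [8]. Nor is there a conflict with the boundary singularities discussed in [10, 11], since Claim 3 concerns the open diamond.

Claim 3 also proves the approach to the massive Minkowski vacuum seen in the simulations of [6, 7]. In the corner, Claims 4 and 5 show that the answer depends on the limit taken. A massive field is in the Rindler vacuum at a fixed distance from the corner of an infinitely large diamond. In 2d it is in the mirror vacuum infinitesimally close to the corner of a fixed diamond.

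Several questions remain.

- We have not found the massive modes in closed form.
- We do not claim that the exponent $d/2$ in Eqn. (7) is optimal.
- Claims 4 and 5 give no rates. Comparing the eigenvalues $L/k$ and $\nu/m^2$ at $\nu\sim1$ suggests a crossover at distance $1/(m^2L)$ from the corner, but we have not proved this.
- It would be interesting to extend Claims 2 and 3 to diamonds in curved spacetimes.

## Appendices

We use the notation of the proof of Claim 3, with $\Lambda$ large. Since $N$ is real, it suffices to take $k^0\ge0$.

### A Regular packets: proof of Eqn. (10)

**Reduction to the mass shell.** The Fourier transform of $f_k$ is $h^d\hat\zeta(h(p-k))e^{-ip\cdot x}$, and $h\kappa=\Lambda^\delta$. The transform of $W$ is tempered and supported on the positive mass shell. Thus $\|Wf_k\|=O(\Lambda^{-\infty})$ if $k$ is at distance at least $\kappa$ from that shell. The same holds for $\overline W$ and the negative shell.

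The distance from $k$ to the negative shell is always at least $\Lambda/C$. By Eqn. (6),
$$\|Nf_k\|\le\|\Pi_-Ef_k\|+O(\Lambda^{-\infty}),\qquad Ef_k=Wf_k+O(\Lambda^{-\infty}). \tag{20}$$
We may therefore assume that $k$ is within $\kappa$ of a point $k_*=(\omega,\omega\mathbf v)$ of the positive shell. Then $\omega\asymp\Lambda$ and $|\mathbf v|\le1$.

**Geometry.** Use the coordinates $t$ and $\mathbf y=\mathbf x-\mathbf vt$. The packet is supported in the tube $|\mathbf y-\mathbf y_0|\le h$, where $\mathbf y_0=\mathbf x_0-\mathbf vt_0$. On the tube $|\mathbf y|\le r'$.

The line of constant $\mathbf y$ meets $\partial^\pm\mathcal D$ at the zeros $t_\pm(\mathbf y)$ of
$$\Phi(t,\mathbf y)=|t|+|\mathbf y+\mathbf vt|-1 .$$
Put $\tau=t_+-t_-$ and $\tau_0=\tau(\mathbf y_0)$, so that $\tau_0\ge1-r$. The function $\Phi$ is convex in $t$, with $\Phi(0,\mathbf y)\le r'-1$ and $|t_\pm|\le1$. Hence
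$$|\Phi(t,\mathbf y)|\ge(1-r')\min_\pm|t-t_\pm(\mathbf y)|. \tag{21}$$

Now let $k$ be regular. Then $|\mathbf y\pm\mathbf v|\ge h$ on the tube. Also
$$|\mathbf y\pm\mathbf v|\le|\mathbf y+\mathbf vt_\pm|+1-|t_\pm|=2|\mathbf y+\mathbf vt_\pm|.$$
So $\Phi$ is smooth near its zeros, with $\partial^\alpha\Phi=O(h^{1-|\alpha|})$ there for $|\alpha|\ge1$. By Eqn. (21) and implicit differentiation, $\partial^\alpha t_\pm=O(h^{1-|\alpha|})$ as well.

**The null boundary.** Let $a$ be smooth on $\overline{\mathcal D}$ and supported in the tube. If $a=0$ on $\partial^-\mathcal D$, then
$$G_{\rm ret}(1_{\mathcal D}Pa)=a\quad\text{in }\mathcal D. \tag{22}$$
To see this, apply Green's identity to $a$ and $\psi=G_{\rm adv}g$, with $g\in C_c^\infty(\mathcal D)$. The function $\psi$ vanishes near $\partial^+\mathcal D$. The flux through $\partial^-\mathcal D$ is proportional to $\psi\,\ell a-a\,\ell\psi$, where $\ell$ is the normal. A null normal is tangent to the surface, so this flux vanishes. The time reversed statement holds for $G_{\rm adv}$ and $\partial^+\mathcal D$.

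**Geometric optics.** We use the standard transport construction [19]. Let $\mathcal S$ be the class of families of smooth functions $b$ on $\overline{\mathcal D}$, supported in the tube, with $|\partial^\alpha b|\le C_\alpha\kappa^{|\alpha|}$ uniformly in the parameters. With $e(z)=e^{ik_*\cdot z}$ we have $f_k=eb$ for some $b\in\mathcal S$. For any amplitude $b$,
$$P(eb)=2i\omega\,e\,(D-Q)b,\qquad D=\partial_t+\mathbf v\cdot\nabla,\qquad Q=\frac{i}{2\omega}\Box,$$
where the derivatives refer to $(t,\mathbf x)$.

Let $I_\pm b=\int_{t_\pm(\mathbf y)}^tb(s,\mathbf y)\,ds$, so that $DI_\pm=1$. Put $\gamma=\kappa^2/\Lambda=\Lambda^{-2\delta}$. Since $1/h\le\kappa$ and $h\le\gamma$, the bounds on $t_\pm$ give
$$I_\pm\mathcal S\subset\mathcal S,\qquad Q\mathcal S\subset\gamma\mathcal S,\qquad(\tau-\tau_0)\mathcal S\subset\gamma\mathcal S. \tag{23}$$

Fix an integer $J$ and define
$$Y_\pm=\sum_{j<J}I_\pm(QI_\pm)^j,\qquad Y=Y_--Y_+ .$$
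Then $Y_\pm b$ vanishes on $\partial^\pm\mathcal D$, and $(D-Q)Y_\pm b=b-(QI_\pm)^Jb$. Apply Eqn. (22) to $eY_-b$, and its time reverse to $eY_+b$. With $X=2\omega E$ we obtain, for every $b\in\mathcal S$,
$$\|X(eb)-eYb\|\le C\Lambda\gamma^J,\qquad(D-Q)Yb\in\gamma^J\mathcal S. \tag{24}$$

**Iteration.** With $f_k=eb$, put $b_l=(Y-\tau_0)^lYb$. We show by induction that $b_l\in\gamma^l\mathcal S$ for $l\le J$. The case $l=0$ follows from Eqn. (23).

Suppose it holds for some $l<J$. Since $b_l\in Y\mathcal S$, Eqns. (23) and (24) give $Db_l\in\gamma^{l+1}\mathcal S$. Integration by parts gives
$$I_\pm b_l=(t-t_\pm)b_l-I_\pm\big((t-t_\pm)Db_l\big).$$
Therefore, modulo $\gamma^{l+1}\mathcal S$,
$$Yb_l\equiv(I_--I_+)b_l\equiv\tau b_l\equiv\tau_0b_l,$$
which completes the induction.

Since $\|X\|\le C\Lambda$, repeated use of Eqn. (24) yields
$$\|(X-\tau_0)^lXf_k\|\le C_{l,J}\big(\gamma^l+\Lambda^{l+1}\gamma^J\big).$$
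Choosing first $l$ and then $J$ large makes this smaller than any given inverse power of $\Lambda$. Eqns. (8) and (20) now give Eqn. (10). ∎

### B Exceptional packets: proof of Eqn. (11)

Here $m\asymp\omega\asymp\Lambda$, and Eqns. (20) and (21) still hold. Let $\phi=Wf_k$ on all of Minkowski spacetime. Its spatial Fourier transform is
$$g(\mathbf p)\,e^{-i\mathbf p\cdot\mathbf x_0-i\omega_{\mathbf p}(t-t_0)},\qquad g=\frac{h^d}{2\omega_{\mathbf p}}\hat\zeta\big(h(p-k)\big),\quad p=(\omega_{\mathbf p},\mathbf p).$$
With $\beta=\Lambda^{-1}h^{1+n/2}$, the rapid decay of $\hat\zeta$ gives
$$\|g\|\le C\beta,\qquad\|\nabla g\|\le C\beta h,\qquad\big\||\mathbf p-\omega\mathbf v|\,g\big\|\le C\beta\kappa .$$
We also have $|\nabla\omega_{\mathbf p}-\mathbf v|\le|\mathbf p-\omega\mathbf v|/m$ and $\kappa/\Lambda\le h$. By Plancherel's theorem, for $|t|\le1$,
$$\|\phi(t)\|\le C\beta,\qquad\big\||\mathbf y-\mathbf y_0|\,\phi(t)\big\|\le C\beta h,\qquad\big\|(\omega\hat\omega^{-1}-1)\phi(t)\big\|\le C\beta h. \tag{25}$$

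Let $\mathcal I$ be the slab $t_-(\mathbf y_0)<t<t_+(\mathbf y_0)$. Wherever $1_{\mathcal D}\ne1_{\mathcal I}$ we have $|\mathbf y-\mathbf y_0|\ge|\Phi(t,\mathbf y_0)|$. Eqns. (21) and (25) then give
$$\|(1_{\mathcal D}-1_{\mathcal I})\phi\|_{1,2}\le C\beta\int_0^2\min(1,h/s)\,ds\le C\beta h\log\Lambda. \tag{26}$$

For the slab, Eqn. (1) gives exactly
$$i\Delta(1_{\mathcal I}\phi)(t)=\frac{\tau_0}{2\hat\omega}\phi(t)-\frac{e^{i\hat\omega t}}{2\hat\omega}\int_{t_-(\mathbf y_0)}^{t_+(\mathbf y_0)}e^{-2i\hat\omega s}\,ds\;\phi(0).$$
The last term has norm at most $C\beta/m^2$. Combining this with Eqns. (2), (25) and (26), we find in $L^2(\mathcal D)$
$$\|(2\omega E-\tau_0)\phi\|\le C\beta h\log\Lambda .$$
Eqn. (8) with $l=1$, together with Eqn. (20), gives Eqn. (11). ∎
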